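\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:}\newline}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tv}[1]{\left\Vert #1\right\Vert_{\mathrm{tv}}}

\begin{document}

\title{Stability and polynomial time particle approximation of the optimal multi-target filter in dense environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact Bayes filter of a subcritical spatial branching point process observed through unlabelled measurements, with missed detections and false alarms. We consider dense environments, in which every sensor resolution cell receives many measurements. We first show that the filter forgets its past at an exponential rate controlled by the ratio of targets to clutter, not by the number of targets. We then construct a particle scheme that samples the filter to any accuracy in total variation, uniformly in time, at an expected cost per scan that is nearly quadratic in the number of targets. No mixing condition is imposed on the target motion, and the detection probability is arbitrary. To our knowledge, this is the first polynomial time guarantee for the multi-scan posterior of this model.
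\end{abstract}

\section{Introduction}

In multi-target tracking, an unknown number of targets appear, move, spawn and disappear. At each time a sensor reports a \emph{scan}, which is an unlabelled set of points. Some targets are missed and some points are false alarms. The conditional law of the targets given the scans is the optimal multi-target filter. It has been known in closed form since the work of Mori et al.~\cite{mori}, but the formula is a sum over all associations of measurements with targets. With three scans, finding the best association is already an NP-hard problem~\cite{poore}.

A popular way out is Mahler's PHD (probability hypothesis density) filter~\cite{mahler}, which replaces the filter by a Poisson law at each step and propagates only an intensity measure. Caron, Del Moral, Doucet and Pace~\cite{cddp} began its stability theory by treating the unobserved branching signal, for which they proved time-uniform particle estimates. The companion paper~\cite{cdpv} proves stability and time-uniform estimates for the PHD recursion when the clutter is small and the detection probability and birth rate are large. These results compare particles with the PHD recursion. They do not control the distance to the optimal filter, and we shall see that the PHD recursion can be wrong at the leading order of the fluctuations however many targets there are.

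Less is known about the optimal filter. General forgetting theorems for hidden Markov models~\cite{fk,dfmp,vh} give no rate that is uniform in the number of targets. Oh, Russell and Sastry~\cite{ors} proved that Markov chain Monte Carlo solves the \emph{single-scan} association problem in polynomial time. For their multi-scan sampler, and for later ones such as~\cite{xia,vovo}, we know of convergence results but of no polynomial bound. Fan, Wee and Yang~\cite{fwy} approximate posterior marginals for the matching of two point sets on a line.

In this article we prove that, in dense environments, the optimal filter is stable and can be computed in polynomial time. Births, deaths, spawning and missed detections are all allowed. For a fixed model with a bounded equicontinuous likelihood on a compact window, it is enough that the clutter intensity exceed a constant times the square root of the birth intensity. False alarms may thus be a vanishing fraction of the data.

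The posterior is a weighted matching model on a hypergraph, with weights that in general lie far beyond the tree uniqueness threshold of~\cite{syz}. We analyse it with the Bochner method for birth and death processes, due to Boudou, Caputo, Dai Pra and Posta~\cite{bcdp} and to Kondratiev, Kuna and Ohlerich~\cite{kko}. G\"obel et al.~\cite{gobel} recently derived spatial mixing and sampling algorithms from this method for pair potentials, and a related spectral criterion for the hard-core model appears in~\cite{ccyz}. The method does not apply directly here. It needs a curvature bound at every association, and when most measurements are unexplained, long tracks can be born at exponentially large rates. Our main new step is to modify the far tail of the clutter distribution. This caps the birth rates and gives positive curvature for \emph{every} data set, while the expected cost of undoing the modification by rejection is close to one. We also use exponential weights in the manner of Combes and Thomas~\cite{ct}, and a doubling of the conditional chain as in Kleptsyna and Veretennikov~\cite{kv}.

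Section~\ref{sec:model} describes the model and the particle scheme, and Section~\ref{sec:main} states the results. Section~\ref{sec:sg} studies the birth and death semigroup for fixed data. The stability of the filter is proved in Section~\ref{sec:stab}, and the error and cost of the scheme are analysed in Section~\ref{sec:part}.

\section{The multi-target filter and its particle approximation}\label{sec:model}

\subsection{Branching targets observed in clutter}

Let $E$ and $F$ be standard Borel spaces. The targets at time $n$ form a finite counting measure $\X_n$ on $E$. Independently of the others, a target at $x$ is replaced at the next time by $j$ offspring with probability $p_j(x)$. The cases $j=0$, $j=1$ and $j\geq2$ are death, survival and spawning. The offspring move independently according to a Markov kernel $M(x,\cdot)$. New targets are added as an independent Poisson process with finite intensity $\mu$. This is the time-homogeneous signal of~\cite{cddp}. Its intensity measures $\gamma_n(f)=\EE(\X_n(f))$ satisfy
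\[
\gamma_{n+1}=\gamma_nQ+\mu,\qquad Q(x,dx')=G(x)M(x,dx'),\qquad G(x)=\sum_j jp_j(x).
\]

The scan $\Y_n$, $n\geq1$, is a counting measure on $F$. It contains false alarms (clutter), which form an independent Poisson process with finite intensity $h$. In addition, each target at $x$ independently produces a measurement in $dy$ with probability $w(x,y)h(dy)$. It is missed with probability $1-d(x)$, where $d(x)=\int w(x,y)h(dy)\leq1$. The optimal filter and its intensity measure are
\[
\pi_n=\Law(\X_n\mid\Y_{1:n}),\qquad \widehat\gamma_n(f)=\EE(\X_n(f)\mid\Y_{1:n}).
\]
We measure the size of the problem by $\Lambda=2+\mu(1)+h(1)$.

\subsection{Regularity conditions}

\noindent$(H_1)$ \emph{There are $\theta\in(1,2]$ and $g\in(0,1)$ such that, for all $x$, the sum $\Gamma(x)=\sum_jp_j(x)\theta^j$ is finite and the law $p^\star_j(x)=p_j(x)\theta^j/\Gamma(x)$ has mean $G^\star(x)\leq g$.}
\medskip

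This implies $G\leq g$. Conversely, it holds whenever $\sup G<1$ and the offspring numbers have a uniformly bounded exponential moment, so it is essentially the subcritical scenario of~\cite{cddp}. We set
\[
z=\theta^{(1-g)/8},\qquad Q^\star(x,dx')=G^\star(x)M(x,dx'),\qquad\gamma^\star=\sum_{k\geq0}\mu (Q^\star)^k,
\]
so that $\gamma^\star(1)\leq\Lambda/(1-g)$.
\medskip

\noindent$(H_2)$ \emph{There is $K\geq1$ such that $\gamma^\star(w(\cdot,y))\leq K$ for all $y\in F$.}
\medskip

\noindent$(H_3)$ \emph{There is a finite partition of $F$ into cells $c$ with $h(c)\geq m$, and there are measurable functions $\overline w(x,c)\geq\sup_{y\in c}w(x,y)$, such that for all $x$}
\[
1-d(x)+\sum_c h(c)\,\overline w(x,c)\leq z .
\]

The constant $K$ bounds a ratio of target measurements to false alarms. Condition $(H_3)$ says that the cells are small enough for an upper Riemann sum of the likelihood to be close to its integral. We call the environment \emph{dense} when
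\begin{equation}\label{dense}
m\geq m_0\,(K+\log\Lambda),
\end{equation}
where $m_0$ is a large constant that depends only on $(\theta,g)$. In that case $K\leq m\leq\Lambda$.
\medskip

\noindent\textbf{Example.} \emph{Fix $p$ satisfying $(H_1)$ and an arbitrary kernel $M$. Let $F$ be a compact metric space, and take $\mu=a\mu_1$, $h=a'h_1$ and $w=w_1/a'$ with $a,a'\geq1$. Thus the sensor is fixed, and $a,a'$ scale the birth and clutter intensities. Assume that the functions $w_1(x,\cdot)$ are uniformly bounded and equicontinuous. This covers linear Gaussian targets with a Gaussian position sensor and uniform clutter on a bounded window. A fixed partition into cells of small diameter satisfies $(H_3)$ once the null cells are removed, with $m$ proportional to $a'$. We can take $K$ of order $1+a/a'$. Hence (\ref{dense}) holds as soon as $a'\geq C_0\sqrt a$, with $C_0$ independent of $a$ and $a'$.}

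\emph{For a translation invariant model on a flat torus with Gaussian sensor noise, $K$ and the size of the cells do not depend on the area. Then (\ref{dense}) also allows the area to grow exponentially with the density.}

\subsection{Posterior distribution of the associations}\label{sec:post}

Fix a horizon $n$ and let $\X_0=0$. A \emph{family} $\bt$ is a spontaneous birth together with its descendants up to time $n$. It is an ordered tree whose members $i$ carry a time and a state $x_i$. We write $o(\bt)$ for its birth time and $|\bt|$ for its number of members; a target that lives for $k$ steps counts $k$ times. The families form a Poisson process with an intensity $\nu$ of mass $n\mu(1)$.

Let $\nu^\star$ be defined like $\nu$, with $p^\star$ in place of $p$. Then $d\nu^\star/d\nu=\theta^{|\bt|-1}/\prod_i\Gamma(x_i)$, the product being over the members before time $n$. Convexity of the logarithmic Laplace transform gives $\Gamma\leq\theta^g$, whence
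\begin{equation}\label{tilt}
z^{8|\bt|}\,\nu(d\bt)\leq\theta\,\nu^\star(d\bt).
\end{equation}
Consequently, for every time $k$ and every $f\geq0$,
\begin{equation}\label{moments}
\int z^{8|\bt|}\sum_{i\text{ at time }k}f(x_i)\,\nu(d\bt)\leq\theta\gamma^\star(f),\qquad
\int_{o(\bt)=k}z^{8|\bt|}\,\nu(d\bt)\leq\theta\mu(1).
\end{equation}
In particular, for $\Vert f\Vert\leq1$, the mean and the variance of $\X_k(f)$ are at most a constant times $\Lambda$.

Let $V$ be the finite set of measurements in the $n$ scans, and let $y_v$ be the location of $v\in V$. From now on a cell is a cell of $F$ at a given time, so there are at most $n\Lambda$ cells. A \emph{track} $\tau$ is a family in which at least one member is assigned a measurement of its own time, distinct members receiving distinct measurements. We write $S_\tau$ for the set of measurements used by $\tau$, and $|\tau|$, $o(\tau)$ for the size and birth time of its family. Tracks carry the measure
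\[
W(d\tau)=\nu(d\bt)\prod_{i\text{ unassigned}}(1-d(x_i))\prod_{i\text{ assigned to }v}w(x_i,y_v),
\]
with counting measure on the assignments. An \emph{association} $\xi$ is a set of tracks whose sets $S_\tau$ are disjoint. The measurements that it does not use are called \emph{free}. The conditional law of the true association given $V$ is
\begin{equation}\label{post}
P_V(f)\propto\sum_{j\geq0}\frac1{j!}\int f(\{\tau_1,\dots,\tau_j\})\,1_{\{S_{\tau_1},\dots,S_{\tau_j}\text{ disjoint}\}}\,W(d\tau_1)\cdots W(d\tau_j).
\end{equation}
This classical formula follows by expanding the Poisson law of the detected families: the multivariate Mecke formula~\cite[Theorem 4.4]{lp}, applied to the clutter, turns each integral against $h$ into a sum over distinct points of $V$. The undetected families are independent of $(V,\xi)$ and form a Poisson process with intensity $\prod_i(1-d(x_i))\,\nu(d\bt)$.

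We shall use two variants of this setting. The intensity $\nu$ may be replaced by any $\nu'\leq\nu$, and some scans may be switched off, meaning that at those times $d=0$ and there is no clutter. Formula (\ref{post}) and all the estimates of Section~\ref{sec:sg} hold for both variants.

\subsection{Birth and death particle interpretation}\label{sec:scheme}

Put $\eta=z^{1/3}-1$ and $m_c=\lceil(1+\eta)h(c)\rceil$. For each cell define
\[
b_c(j)=\frac1j\min\Big\{1,\frac{(j-m_c)_+}{\eta m_c}\Big\},\qquad
\rho_c(j)=\exp\Big(-\sum_{1\leq i\leq j}b_c(i)\Big),\qquad
\phi_c(j)=\prod_{1\leq i\leq j}\frac1{\rho_c(i)} .
\]
Let $N_c(\xi)$ be the number of free measurements in $c$, and set
\[
\phi(\xi)=\prod_c\phi_c(N_c(\xi))\geq1,\qquad Z(V)=P_V(\phi),\qquad \tP_V=\phi\,P_V/Z(V).
\]
The measure $\tP_V$ is the posterior for a model in which the number of false alarms per cell has a geometric tail instead of a Poisson tail. Define the birth rates
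\[
R_\xi(d\tau)=1_{\{S_\tau\text{ free in }\xi\}}\,\frac{\phi(\xi+\tau)}{\phi(\xi)}\,W(d\tau).
\]
With $D_\tau f(\xi)=f(\xi+\tau)-f(\xi)$, the birth and death process on associations has generator
\begin{equation}\label{gen}
\mathcal Lf(\xi)=\int D_\tau f(\xi)\,R_\xi(d\tau)-\sum_{\tau\in\xi}D_\tau f(\xi-\tau).
\end{equation}

Given $\varepsilon\in(0,1)$, let $\varrho=\theta n\mu(1)$ and $s_V=\varrho+\log\phi(\emptyset)+2\log(2/\varepsilon)$. The \emph{multi-scan sampler} is the following.
\begin{enumerate}
\item Run the process (\ref{gen}) from the empty association up to time $s_V$.
\item Accept its final state $\xi$ with probability $1/\phi(\xi)$. Otherwise return to step 1.
\item Add an independent sample of the undetected families.
\end{enumerate}

\subsection{Notation}

For probability measures, $\tv{P-P'}=\sup_A|P(A)-P'(A)|$. The letters $C$ and $\kappa$ denote positive constants, respectively large and small, that depend only on $(\theta,g)$ and may change from line to line.

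Cost is counted in elementary operations. These are arithmetic operations, standard random draws, evaluations of $w,\overline w,d,\Gamma$, location of the cell of a measurement, and draws from one of the laws $\mu/\mu(1)$, $p(x)$, $p^\star(x)$, $M(x,\cdot)$ or from the weights $h(c)\overline w(x,c)$. Each of them involves at most one target.

\section{Statement of the main results}\label{sec:main}

There is a constant $m_0=m_0(\theta,g)$ such that the following three theorems hold under $(H_1)$--$(H_3)$ and (\ref{dense}). These conditions are assumed in the rest of the article. The first theorem concerns stability.

\begin{theo}\label{th:stab}
There is a rate $\lambda=\kappa/\sqrt K$ such that, for any law of $\X_0$ and any $0\leq p\leq n$,
\begin{equation}\label{stab}
\EE\tv{\Law(\X_n\mid\X_p,\Y_{1:n})-\Law(\X_n\mid\Y_{p+1:n})}\leq\Lambda\,(1+\gamma_p(1))\,e^{-\lambda(n-p)}.
\end{equation}
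The same bound holds with $\pi_n$ in place of the first law.

Moreover, let $\pi'_n$ be the filter computed from a wrong initial law, with respect to which the true one is absolutely continuous. If both initial laws have a finite mean number of targets, then almost surely
\[
\limsup_{n\to\infty}\frac1n\log\tv{\pi_n-\pi_n'}\leq-\lambda .
\]
\end{theo}

Thus, when $\gamma_0(1)$ is polynomial in $\Lambda$, the filter remembers only $O(\sqrt K\log\Lambda)$ scans. The second theorem concerns the joint posterior of all trajectories, genealogies and assignments.

\begin{theo}\label{th:smooth}
Let $\X_0=0$. For every $n$, every $\varepsilon\in(0,1)$ and every data set $V$, the output of the multi-scan sampler is within $\varepsilon$ of the exact posterior in total variation. Its expected cost, for data generated by the model, is at most
\begin{equation}\label{cost}
C\,(n\Lambda)^2\log(n\Lambda/\varepsilon)\,\exp\big(ne^{-\kappa m}\big).
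\end{equation}
\end{theo}

The last factor in (\ref{cost}) is bounded for horizons up to $e^{\kappa m}$. Running the sampler on a sliding window removes the dependence on the horizon altogether.

\begin{theo}\label{th:filter}
Let $\X_0=0$ and $\varepsilon\in(0,1)$. There is an algorithm which, at each time $n$, reads the last $O(\sqrt K\log(\Lambda/\varepsilon))$ scans and returns a configuration of targets whose conditional law $\pi^\varepsilon_n$ given the data satisfies
\begin{equation}\label{unif}
\sup_{n\geq1}\EE\tv{\pi_n^\varepsilon-\pi_n}\leq\varepsilon .
\end{equation}
Its expected cost at each time is at most
\[
C\,K\Lambda^2\log^3(\Lambda/\varepsilon)\,\varepsilon^{-\delta}\qquad\text{with}\qquad\delta=e^{-\kappa m}.
\]
Take $N$ independent outputs with $\varepsilon=1/(N\Lambda)$, replace by zero those with more than $\Lambda/\sqrt\varepsilon$ targets, and let $\widehat\gamma_n^N$ be their average. Then, for $\Vert f\Vert\leq1$,
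\begin{equation}\label{intens}
\sup_{n\geq1}\EE\left|\widehat\gamma_n^N(f)-\widehat\gamma_n(f)\right|\leq C\sqrt{\Lambda/N}.
\end{equation}
\end{theo}

Estimate (\ref{intens}) is the analogue, for the true posterior intensity, of the time-uniform estimates of~\cite{cddp} for the unobserved signal.

The PHD recursion cannot be used to obtain it. To see this, let $E$ be a single point, $F=[0,1]$, $\mu(1)=a$, $h(dy)=a\,dy$ and $w=1/a$. Let targets survive with probability $s\in(0,1)$ and never spawn. Our conditions hold for large $a$. With $y_k=\Y_k(1)$, the PHD estimate of $\X_2(1)$ is
\[
\psi=y_2\,\frac{a+sy_1/2}{2a+sy_1/2}
=(1+s)a+\frac{1+s}{2+s}\,(y_2-\EE y_2)+\frac{s}{2(2+s)}\,(y_1-\EE y_1)+O(1),
\]
where the Taylor remainder is bounded in $\mathbb L_2$. We have $\mathrm{Var}(y_2)=(2+s)a$, $\mathrm{Cov}(y_1,y_2)=sa$ and $\mathrm{Cov}(\widehat\gamma_2(1),y_2)=\mathrm{Cov}(\X_2(1),y_2)=(1+s)a$. Therefore
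\[
\mathrm{Cov}\big(\psi-\widehat\gamma_2(1),\,y_2\big)=\frac{s^2a}{2(2+s)}+O(\sqrt a).
\]
By the Cauchy--Schwarz inequality, the $\mathbb L_2$ error of the PHD estimate is at least of order $\sqrt a$. This is the size of the fluctuations that the filter is supposed to estimate.

The theorems do not cover sparse environments, where individual targets are well resolved, nor critical or supercritical branching. The bounds on stability and on cost are averages over data drawn from the model. We have not tried to optimize $m_0$.

\section{Semigroup analysis}\label{sec:sg}

Except in (\ref{EZ}) below, the data set $V$ is fixed and arbitrary in this section.

\subsection{Estimates on the birth rates}

\begin{lem}\label{lem:cap}
The following properties hold for every cell $c$.
\begin{enumerate}
\item[(a)] $0\leq b_c(j)\leq1/\max(j,m_c)$ and $|b_c(j)-b_c(j')|\leq C|j-j'|/m_c^2$.
\item[(b)] The sequence $j\rho_c(j)$ is nondecreasing, equals $j$ for $j\leq m_c$, and is at most $zh(c)$.
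\item[(c)] If $N$ is Poisson with mean $h(c)$, then $\EE\phi_c(N)\leq1+e^{-\kappa m}$ and $\EE(N^2\phi_c(N))\leq Ch(c)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from the definition. The monotonicity in (b) follows from $b_c(j)\leq1/j\leq\log(j/(j-1))$. Let $j_0=\lceil(1+\eta)m_c\rceil$. For $j>j_0$ we have
\[
\rho_c(j)\leq\exp\Big(-\sum_{j_0<i\leq j}\frac1i\Big)\leq\frac{j_0+1}{j+1}.
\]
Hence $j\rho_c(j)\leq j_0+1\leq(1+\eta)^2h(c)+4\leq zh(c)$ for all $j$, provided $m\geq4/\eta$.

For (c), put $q_j=\phi_c(j)\mathbb P(N=j)$. Then $q_j=\mathbb P(N=j)$ for $j\leq m_c$. For $j>m_c$, part (b) gives $q_j/q_{j-1}=h(c)/(j\rho_c(j))\leq1/(1+\eta)$. Summing the geometric series proves the second bound and shows that $\EE\phi_c(N)\leq1+\mathbb P(N=m_c)/\eta$. Finally, $\mathbb P(N\geq m_c)\leq e^{-\eta^2m/3}$ by Chernoff's bound.
\end{proof}

The free measurements of the true association are the false alarms, and their numbers in distinct cells are independent. Also, $\tP_V\geq P_V/Z(V)$ implies $\tv{P_V-\tP_V}\leq1-1/Z(V)\leq\log Z(V)$. For data generated by the model, part (c) and Jensen's inequality therefore give
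\begin{equation}\label{EZ}
\EE Z(V)\leq\exp\big(n\Lambda e^{-\kappa m}\big),\qquad\EE\tv{P_V-\tP_V}\leq n\Lambda e^{-\kappa m}.
\end{equation}

The next lemma is the reason for introducing $\phi$. Whatever the data and the association, tracks are born at a rate barely larger than their prior intensity.

\begin{lem}\label{lem:rates}
For every association $\xi$, the image of $R_\xi$ under $\tau\mapsto\bt$ is at most $z^{2|\bt|}\nu(d\bt)$. In particular $R_\xi(1)\leq\varrho$. If $v\in c$ and $v'\neq v$ are free, then
\begin{equation}\label{deg}
\int_{v\in S_\tau}z^{4|\tau|}R_\xi(d\tau)\leq CK\rho_c(N_c(\xi)),\qquad
\int_{v,v'\in S_\tau}z^{4|\tau|}R_\xi(d\tau)\leq CK/m .
\end{equation}
\end{lem}

\begin{proof}
Fix a family and assign its members one at a time, in any order. Taking a measurement from a cell $c$ that currently has $j$ free measurements multiplies $\phi$ by $\rho_c(j)$. Whatever the earlier choices, the total weight of the choices for a member at $x$ is thus at most
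\[
1-d(x)+\sum_c\Big(\sup_jj\rho_c(j)\Big)\overline w(x,c)\leq1-d(x)+z\sum_ch(c)\overline w(x,c)\leq z^2 .
\]
This proves the first claim, and (\ref{tilt}) gives $R_\xi(1)\leq\varrho$.

For the first bound in (\ref{deg}), sum over the member $i$ that receives $v$ and assign it first. It contributes $\rho_c(N_c(\xi))w(x_i,y_v)$, and the other members contribute at most $z^{2|\bt|}$. Now apply (\ref{moments}) and $(H_2)$. For the second bound, assign next the member that receives $v'$. Since $(H_3)$ implies $w\leq z/m$, this gives an additional factor of at most $|\bt|z/m\leq Cz^{|\bt|}/m$.
\end{proof}

\subsection{Weighted contraction inequalities}

It follows directly from (\ref{post}) that, for bounded $f$,
\begin{equation}\label{gnz}
\tP_V\Big[\sum_{\tau\in\xi}f(\xi-\tau,\tau)\Big]=\tP_V\Big[\int f(\xi,\tau)R_\xi(d\tau)\Big].
\end{equation}
An association has at most $|V|$ tracks, so $\mathcal L$ is a bounded operator. By (\ref{gnz}) it is self-adjoint on $\mathbb L_2(\tP_V)$. Let $T_s=e^{s\mathcal L}$. For a positive weight $\omega$, define
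\[
\mathcal E_\omega(f,f')=\tP_V\Big[\int\omega(\tau)^2\,D_\tau f\,D_\tau f'\,R_\xi(d\tau)\Big],\qquad\mathcal E_\omega(f)=\mathcal E_\omega(f,f).
\]
The Dirichlet form of $\mathcal L$ is $\mathcal E_1$.

\begin{prop}\label{prop:curv}
There is $\alpha=\kappa/\sqrt K$, with $\alpha\leq\min\{\log z,\log(1/g)\}$, such that the following holds. Let $\omega=1$, or let $\omega(\tau)=e^{\alpha|o(\tau)-k|}$ for some time $k$. Then, for all bounded $f$ and all $s\geq0$,
\begin{equation}\label{contr}
\mathcal E_\omega(T_sf)\leq e^{-s}\mathcal E_\omega(f).
\end{equation}
Moreover, the spectral gap of $\mathcal L$ is at least $1/2$.
\end{prop}

\begin{proof}
\emph{Step 1: the Bochner identity.} For tracks $\tau,\tau'$ that can each be added to $\xi$, define the symmetric kernel $\mathcal K_\xi$ by $R_{\xi+\tau}(d\tau')=(1-\mathcal K_\xi(\tau,\tau'))R_\xi(d\tau')$. From (\ref{gen}),
\begin{align*}
D_\tau\mathcal Lf(\xi)={}&\int D_\tau D_{\tau'}f(\xi)\,R_{\xi+\tau}(d\tau')-\sum_{\tau'\in\xi}D_\tau D_{\tau'}f(\xi-\tau')\\
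&-D_\tau f(\xi)-\int\mathcal K_\xi(\tau,\tau')D_{\tau'}f(\xi)\,R_\xi(d\tau').
\end{align*}
Multiply by $\omega(\tau)^2D_\tau f(\xi)$ and integrate against $R_\xi(d\tau)\tP_V(d\xi)$. Apply (\ref{gnz}) to the sum over $\tau'\in\xi$, and note that $R_\xi(d\tau)R_{\xi+\tau}(d\tau')$ is symmetric. The first two terms then contribute
\[
-\tP_V\Big[\iint\omega(\tau)^2(D_\tau D_{\tau'}f)^2R_\xi(d\tau)R_{\xi+\tau}(d\tau')\Big]\leq0 .
\]
Put $\psi(\tau)=\omega(\tau)D_\tau f(\xi)$ and $\chi(\tau,\tau')=\cosh(\log\omega(\tau)-\log\omega(\tau'))$. Symmetrizing the last term, we obtain
\begin{equation}\label{boch}
-\mathcal E_\omega(f,\mathcal Lf)\geq\mathcal E_\omega(f)+\tP_V\Big[\iint\chi\,\mathcal K_\xi\,\psi(\tau)\psi(\tau')\,R_\xi(d\tau)R_\xi(d\tau')\Big].
\end{equation}
We shall prove that for every $\xi$ the double integral is at least $-\frac12\int\psi^2dR_\xi$.

\emph{Step 2: the positive part of the kernel.} Fix $\xi$ and write $N_c=N_c(\xi)$. Let
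\[
a_c=|S_\tau\cap c|,\quad a_c'=|S_{\tau'}\cap c|,\quad J=|S_\tau\cap S_{\tau'}|,\quad B=\sum_cb_c(N_c)a_ca_c',\quad H=\sum_c\frac{a_ca_c'}{m_c}.
\]
The kernel $J-B$ is positive semidefinite. Indeed, with $\psi_v=\int_{v\in S_\tau}\psi\,dR_\xi$, its quadratic form equals
\[
\sum_c\Big[\sum_{v\in c\text{ free}}\psi_v^2-b_c(N_c)\Big(\sum_{v\in c\text{ free}}\psi_v\Big)^2\Big],
\]
which is nonnegative because $b_c(N_c)\leq1/N_c$.

\emph{Step 3: the remainder.} Since $\phi(\xi+\tau)/\phi(\xi)=\prod_c\prod_{0\leq i<a_c}\rho_c(N_c-i)$, we have
\[
\mathcal K_\xi=1-1_{\{J=0\}}e^{B'}\qquad\text{with}\qquad B'=\sum_c\ \sum_{0\leq i<a_c}\ \sum_{0\leq i'<a'_c}b_c(N_c-i-i'),
\]
where $B'$ is defined only for $J=0$. Let $q=|\tau|+|\tau'|$. Lemma~\ref{lem:cap}(a) gives
\[
0\leq B,B'\leq H\leq q^2/m,\qquad|B-B'|\leq CqH/m .
\]
If $J\geq1$, then $|\mathcal K_\xi-(J-B)|\leq\binom J2+B$. If $J=0$, the same difference is at most $|B-B'|+B'^2e^{B'}/2$. With $U=J+H+1_{\{J=0\}}He^{B'}$, we get in both cases
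\[
|\mathcal K_\xi-(J-B)|\leq\binom J2+\frac{Cq^2}{m}\,U,\qquad|\mathcal K_\xi|\leq U .
\]
If $\mathcal K_\xi\neq0$, the two tracks use a common cell, so they have members at a common time. Then $|o(\tau)-o(\tau')|\leq q$ and $\chi-1\leq\alpha^2q^2z^q$. Hence the symmetric kernel $\mathcal R=\chi\mathcal K_\xi-(J-B)$ satisfies
\begin{equation}\label{rem}
|\mathcal R|\leq\binom J2+C\big(m^{-1}+\alpha^2\big)\,q^2z^q\,U .
\end{equation}

\emph{Step 4: the Schur test.} Fix $\tau$. Summing (\ref{deg}) over the points, and over the pairs of points, of $S_\tau$ gives
\[
\int J\,z^{4|\tau'|}R_\xi(d\tau')\leq CK|\tau|,\qquad\int\binom J2z^{4|\tau'|}R_\xi(d\tau')\leq\frac{CK|\tau|^2}{m}.
\]
Summing it over the free points of each cell and using Lemma~\ref{lem:cap}(b) gives
\[
\int H\,z^{4|\tau'|}R_\xi(d\tau')\leq CK\sum_c\frac{a_c}{m_c}\,N_c\rho_c(N_c)\leq CK|\tau| .
\]
This last bound also holds with $R_\xi$ replaced by $R_{\xi+\tau}=1_{\{J=0\}}e^{B'}R_\xi$. Therefore $\int Uz^{4|\tau'|}R_\xi(d\tau')\leq CK|\tau|$. Since $q^2z^qz^{2|\tau'|}\leq C|\tau|^2z^{|\tau|}z^{4|\tau'|}$, inequality (\ref{rem}) yields
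\[
\int|\mathcal R(\tau,\tau')|\,z^{2|\tau'|}R_\xi(d\tau')\leq CK\big(m^{-1}+\alpha^2\big)|\tau|^3z^{|\tau|}\leq\tfrac12\,z^{2|\tau|},
\]
provided $m_0$ is large and $\alpha\sqrt K$ is small. By the Schur test, $\mathcal R$ has norm at most $1/2$ on $\mathbb L_2(R_\xi)$. Together with Step 2 and (\ref{boch}), this gives
\[
-\mathcal E_\omega(f,\mathcal Lf)\geq\tfrac12\,\mathcal E_\omega(f).
\]
Since $\frac{d}{ds}\mathcal E_\omega(T_sf)=2\mathcal E_\omega(T_sf,\mathcal LT_sf)$, we obtain (\ref{contr}).

For $\omega=1$ the last display reads $\Vert\mathcal Lf\Vert_2^2\geq-\frac12\langle f,\mathcal Lf\rangle$, so the spectrum of $-\mathcal L$ lies in $\{0\}\cup[1/2,\infty)$. From any state, the process is at $\emptyset$ at time $1$ with a probability bounded away from zero. The kernel of $\mathcal L$ therefore consists of the constants.
\end{proof}

\subsection{Decay of correlations in time}

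Fix a time $k$. For $\nu'\leq\nu$, draw an association from the measure $\tP_V$ built on $\nu'$, and add independent undetected families, also built on $\nu'$. Let $\widetilde\pi_V[\nu']$ be the law of the resulting targets at time $k$.

\begin{prop}\label{prop:loc}
Let $\mathcal T$ be the set of families all of whose members live at times in $[k-\ell,k+\ell]$. Then
\[
\tv{\widetilde\pi_V[\nu']-\widetilde\pi_V[1_{\mathcal T}\nu']}\leq C\Lambda^2e^{-\alpha\ell/2},
\]
and $\widetilde\pi_V[1_{\mathcal T}\nu']$ depends on $V$ only through the scans in $[k-\ell,k+\ell]$.
\end{prop}

\begin{proof}
The last assertion holds because the factors of $\phi$ attached to the other scans are constant on associations made of families in $\mathcal T$.

A family outside $\mathcal T$ with a member at time $k$ has more than $\ell$ members. By (\ref{moments}), such families have total intensity at most $C\Lambda z^{-\ell}\leq C\Lambda e^{-\alpha\ell}$. At this cost we may use the same undetected families in both laws. It remains to compare the expectations of a function $f(\xi)\in[0,1]$ such that $D_\tau f=0$ whenever $\tau$ has no member at time $k$.

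For $u\in[0,1]$, let $\tP^u$ be built on $1_{\mathcal T}\nu'+u1_{\mathcal T^c}\nu'$. Let $f'(\xi)$ be the number of tracks of $\xi$ whose family is outside $\mathcal T$. Then $\tP^u(f)$ is continuous in $u$, and its derivative for $u>0$ is $u^{-1}\mathrm{Cov}_{\tP^u}(f,f')$. With $\omega(\tau)=e^{\alpha|o(\tau)-k|}$, Proposition~\ref{prop:curv} and the Cauchy--Schwarz inequality give
\[
|\mathrm{Cov}_{\tP^u}(f,f')|=\Big|\int_0^\infty\mathcal E_1(T_sf,f')\,ds\Big|\leq2\,\mathcal E_\omega(f)^{1/2}\,\mathcal E_{1/\omega}(f')^{1/2}.
\]
If $\tau$ has a member at time $k$, then $\omega(\tau)^2\leq z^{2|\tau|}$. So Lemma~\ref{lem:rates} and (\ref{moments}) give $\mathcal E_\omega(f)\leq C\Lambda$.

If the family of $\tau$ is outside $\mathcal T$, then $|o(\tau)-k|\geq\ell-|\tau|$, so that $\omega(\tau)^{-2}\leq e^{-\alpha\ell}z^{|\tau|}e^{-\alpha|o(\tau)-k|}$. Using Lemma~\ref{lem:rates} and (\ref{moments}) again, and summing over birth times,
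\[
\mathcal E_{1/\omega}(f')\leq Cu\,\Lambda\,\alpha^{-1}e^{-\alpha\ell}\leq Cu\,\Lambda^2e^{-\alpha\ell}.
\]
The derivative is thus at most $C\Lambda^2u^{-1/2}e^{-\alpha\ell/2}$ in absolute value, and we integrate over $u$.
\end{proof}

\section{Stability properties of the filter}\label{sec:stab}

We now return to the exact posterior. Comparing it with $\tP_V$ through (\ref{EZ}) leaves an error that does not decrease with time. We therefore make the comparison only on short blocks, and then show that the errors of successive blocks multiply.

\subsection{Estimates on one block}

Write $\EE_x$ for the expectation given $\X_0=x$, and let $\mathsf v(x)=1+x(1)$. For $\ell\geq1$, let $\overline\pi(\Y_{\ell:3\ell})$ be the law $\widetilde\pi_V[1_{\mathcal T}\nu]$ of Proposition~\ref{prop:loc}, with $k=2\ell$ and horizon $4\ell$. Set
\[
\Delta=\tv{\Law(\X_{2\ell}\mid\X_0,\X_{4\ell},\Y_{1:4\ell})-\overline\pi(\Y_{\ell:3\ell})},\qquad
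\epsilon_\ell=C\Lambda^2\big(e^{-\alpha\ell/2}+\ell e^{-\kappa m}\big).
\]

\begin{lem}\label{lem:block}
For every configuration $x$,
\[
\EE_x\Delta\leq\epsilon_\ell\,\mathsf v(x),\qquad
\EE_x\big(\Delta\,\mathsf v(\X_{4\ell})\big)\leq C\Lambda\sqrt{\epsilon_\ell}\;\mathsf v(x),\qquad
\EE_x\mathsf v(\X_{4\ell})\leq C\Lambda\,\mathsf v(x).
\]
\end{lem}

\begin{proof}
Reveal all the descendants of $\X_0$ and all the families that have a member at time $4\ell$, together with their measurements. Let $\mathcal G$ be the resulting $\sigma$-field, and let $V'$ be the set of the remaining measurements. The remaining families and the clutter are independent of $\mathcal G$. They follow the model of Section~\ref{sec:post}, with the restriction $\nu'$ of $\nu$ to the families that are extinct before time $4\ell$. Note that $1_{\mathcal T}\nu'=1_{\mathcal T}\nu$.

Let $\mathcal A\in\mathcal G$ be the event that no revealed target lives at a time in $[\ell,3\ell]$. Since $G\leq g$,
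\[
\mathbb P_x(\mathcal A^c)\leq x(1)g^\ell+\mu(1)g^\ell/(1-g).
\]
On $\mathcal A$, the set $V'$ agrees with the data on $[\ell,3\ell]$. Moreover, the law of $\X_{2\ell}$ given $(\mathcal G,V')$ is then obtained from the exact posterior $P_{V'}$ built on $\nu'$, completed by the undetected families. We replace $P_{V'}$ by $\tP_{V'}$ using (\ref{EZ}), and then $\nu'$ by $1_{\mathcal T}\nu$ using Proposition~\ref{prop:loc}. This gives
\[
\EE_x\tv{\Law(\X_{2\ell}\mid\mathcal G,V')-\overline\pi(\Y_{\ell:3\ell})}\leq\mathbb P_x(\mathcal A^c)+4\ell\Lambda e^{-\kappa m}+C\Lambda^2e^{-\alpha\ell/2}.
\]
The variables $(\X_0,\X_{4\ell},\Y_{1:4\ell})$ are measurable with respect to $(\mathcal G,V')$. The first bound follows by convexity of the norm, since $g\leq e^{-\alpha}$.

The descendants of $x$ contribute at most $g^{4\ell}x(1)$ to the mean of $\X_{4\ell}(1)$. The number of the other targets has a second moment of at most $C\Lambda^2$. This proves the third bound. The second follows from the Cauchy--Schwarz inequality, because $\Delta\leq1$ and $g^{4\ell}\leq\sqrt{\epsilon_\ell}$.
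\end{proof}

\subsection{An exchange inequality for Markov chains}

\begin{lem}\label{lem:swap}
Let $(U_i)_{0\leq i\leq2k}$ be a Markov chain on standard Borel spaces, and let $U'$ be an independent copy. Let $\beta_j(a,b)$ be the law of $U_{2j-1}$ given $(U_{2j-2},U_{2j})=(a,b)$. Then
\[
\tv{\Law(U_0,U_{2k})-\Law(U_0)\otimes\Law(U_{2k})}\leq\EE\prod_{j=1}^k2\tv{\beta_j(U_{2j-2},U_{2j})-\beta_j(U'_{2j-2},U'_{2j})}.
\]
\end{lem}

\begin{proof}
Consider one block, with successive transitions $\Pi_1,\Pi_2$, and put $\Pi=\Pi_1\Pi_2$. Fix starting points $a,a'$ outside the null set where $\beta$ may fail to be a version of the conditional law. Let $f,f'$ be the densities of $\Pi_1(a,\cdot)$ and $\Pi_1(a',\cdot)$ with respect to their sum $\sigma$. Disintegrate $\sigma(dy)\Pi_2(y,db)=\overline\sigma(db)\sigma_b(dy)$. Then $\Pi(a,\cdot)$ and $\Pi(a',\cdot)$ have densities $q(b)=\sigma_b(f)$ and $q'(b)=\sigma_b(f')$ with respect to $\overline\sigma$, and almost everywhere
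\[
\beta(a,b)=f\sigma_b/q(b),\qquad\beta(a',b')=f'\sigma_{b'}/q'(b').
\]
Let $\varpi$ be the minimum of these two measures. Its mass is $1-\zeta$, where $\zeta$ is their total variation distance. We have $q'(b)\geq q(b)\varpi(f'/f)$ and $q(b')\geq q'(b')\varpi(f/f')$. By the Cauchy--Schwarz inequality,
\[
q(b')q'(b)\geq(1-\zeta)^2q(b)q'(b')\geq(1-2\zeta)\,q(b)q'(b').
\]
The function $\min\{q(b)q'(b'),q(b')q'(b)\}$ is symmetric in $(b,b')$, so it integrates every bounded antisymmetric function $A$ to zero. Subtracting it from $q(b)q'(b')$ gives
\[
|(\Pi\otimes\Pi)A(a,a')|\leq\iint\Pi(a,db)\Pi(a',db')\,2\tv{\beta(a,b)-\beta(a',b')}|A(b,b')|.
\]
The function $(\Pi\otimes\Pi)A$ is again antisymmetric, so we can iterate backwards over the blocks. We start from $A(b,b')=\varphi(u,b)-\varphi(u,b')$, with $0\leq\varphi\leq1$ and $u$ fixed. Setting $u=U_0$ and taking expectations bounds $|\EE\varphi(U_0,U_{2k})-\EE\varphi(U_0,U'_{2k})|$ as claimed.
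\end{proof}

\subsection{Exponential forgetting}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Let $k=\lfloor(n-p)/4\ell\rfloor$ and $U_i=\X_{p+2\ell i}$. Given $\Y=\Y_{p+1:n}$, the process $\X_{p:n}$ is a Markov chain. Hence the left side of (\ref{stab}) is at most
\[
\EE\tv{\Law(U_0,U_{2k}\mid\Y)-\Law(U_0\mid\Y)\otimes\Law(U_{2k}\mid\Y)}.
\]
Let $\X'$ be a conditionally independent copy of $\X$ given $\Y$. Let $\Delta_j$ and $\Delta'_j$ be the variable $\Delta$ computed on the $j$-th block from $(\X,\Y)$ and from $(\X',\Y)$. The conditional law of the midpoint of a block, given its endpoints, involves only the scans of that block. The reference law $\overline\pi$ is the same for the two copies. By Lemma~\ref{lem:swap} and the triangle inequality, the last display is at most
\[
\EE\prod_{j=1}^k2(\Delta_j+\Delta_j')\leq4^k\max_{|I|\geq k/2}\EE\prod_{j\in I}\Delta_j .
\]
Here we expanded the product, kept in each term the copy that supplies at least half of the factors, and used that $(\X',\Y)$ has the same law as $(\X,\Y)$.

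Now apply Lemma~\ref{lem:block} block by block, using the Markov property of the unconditioned model. If $\epsilon_\ell\leq1$, the right side is at most
\[
\EE\mathsf v(\X_p)\,\big(C\Lambda\,\epsilon_\ell^{1/4}\big)^k .
\]
Choose $\ell=\lceil C_1\sqrt K\log\Lambda\rceil$ with $C_1$ large, and then $m_0$ large. Since $\Lambda\geq2$ and $K\leq\Lambda$, this can be done, with $C_1$ and $m_0$ depending only on $(\theta,g)$, so that $C\Lambda\epsilon_\ell^{1/4}\leq1/\Lambda$. As $4\ell\leq(4C_1+6)\sqrt K\log\Lambda$, we have
\[
\Lambda^{-k}\leq\Lambda\,e^{-\lambda(n-p)}\qquad\text{with}\qquad\lambda=\frac1{(4C_1+6)\sqrt K}.
\]
This proves (\ref{stab}). Conditioning on $\Y_{1:n}$ gives the bound for $\pi_n$, by convexity.

For the last assertion, let $\mathbb P'$ be the law of the model with the wrong initial law. The density $d\mathbb P/d\mathbb P'$ is a function of $\X_0$, so $\Law(\X_n\mid\X_0,\Y_{1:n})$ is the same under both measures. Let $\lambda'<\lambda$. By (\ref{stab}) with $p=0$ and the Borel--Cantelli lemma, this law is eventually within $e^{-\lambda'n}$ of $\pi_n$, $\mathbb P$-almost surely. It is eventually within $e^{-\lambda'n}$ of $\pi_n'$, $\mathbb P'$-almost surely and hence $\mathbb P$-almost surely.
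\end{proof}

\section{Analysis of the particle approximations}\label{sec:part}

\subsection{Simulation of the birth and death process}

Each track dies at rate one. Births are simulated by thinning. At rate $\varrho$, draw a family $\bt$ from $\nu^\star/\nu^\star(1)$ and keep it with probability $z^{2|\bt|}\theta^{-1}(d\nu/d\nu^\star)(\bt)$, which is at most one by (\ref{tilt}). The kept families arrive with intensity $z^{2|\bt|}\nu(d\bt)$. Visit their members in order, and for a member at $x$ proceed as follows.
\begin{itemize}
\item With probability $(1-d(x))/z^2$, leave it unassigned.
\item With probability $h(c)\overline w(x,c)/z$, select the cell $c$ of its time. Pick $v$ uniformly among the $j$ currently free measurements of $c$, and assign it with probability $j\rho_c(j)w(x,y_v)/(zh(c)\overline w(x,c))$.
\item In all other cases, including $j=0$, abandon the family and release its measurements.
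\end{itemize}
These are valid probabilities by $(H_3)$ and Lemma~\ref{lem:cap}(b). A family with no assigned member is discarded. A given free measurement $v$ is assigned with probability $\rho_c(j)w(x,y_v)/z^2$, so tracks are born at exactly the rate $R_\xi(d\tau)$.

A proposed family has mean size at most $1/(1-g)$, and the cost of a death can be charged to the corresponding birth. One run up to time $s_V$, including its initialization, therefore has expected cost at most $C(\varrho s_V+|V|+n\Lambda)$. The undetected families are obtained by thinning one simulation of the signal, at an expected cost of at most $Cn\Lambda$.

\subsection{The multi-scan posterior}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Adding tracks one at a time in (\ref{post}) and using $R_\xi(1)\leq\varrho$, we find $\tP_V(\{\emptyset\})\geq e^{-\varrho}$. Let $q$ be the density, with respect to $\tP_V$, of the state at time $s_V$. The spectral gap gives $\tP_V((q-1)^2)\leq e^{\varrho-s_V}$. Since $dP_V/d\tP_V\leq Z(V)\leq\phi(\emptyset)$,
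\[
P_V(|q-1|)\leq\big(\phi(\emptyset)e^{\varrho-s_V}\big)^{1/2}=\varepsilon/2 .
\]
An accepted state has law $qP_V/P_V(q)$, whose distance from $P_V$ is at most $P_V(|q-1|)$. This proves the accuracy claim for every $V$.

Each run is accepted with probability $\tP_V(q/\phi)=P_V(q)/Z(V)\geq1/(2Z(V))$. By Wald's identity, the expected cost given $V$ is at most $CZ(V)(\varrho s_V+|V|+n\Lambda)$.

It remains to average over the data. As $Z(V)$ is the conditional expectation of $\phi$ at the true association, we have $\EE(Z(V)f(V))=\EE Z(V)\;\widetilde\EE f(V)$. Under $\widetilde\EE$, the targets and their measurements keep their law, and the numbers of false alarms in the cells are independent, with their Poisson laws reweighted by $\phi_c$. Lemma~\ref{lem:cap}(c) and (\ref{moments}) give $\widetilde\EE|V|^2\leq C(n\Lambda)^2$. Lemma~\ref{lem:cap}(b) gives $1/\rho_c(j)\leq j$, and so
\[
\log\phi(\emptyset)\leq|V|\log(1+|V|)\leq|V|\log(1+n\Lambda)+|V|^2/(n\Lambda).
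\]
Hence $\widetilde\EE s_V\leq Cn\Lambda\log(n\Lambda/\varepsilon)$. We conclude with (\ref{EZ}), since by (\ref{dense}) the factor $\Lambda$ in its exponent is absorbed by decreasing $\kappa$.
\end{proof}

\subsection{Uniform estimates with respect to time}

\begin{proof}[Proof of Theorem~\ref{th:filter}]
Let $L=\lceil C\sqrt K\log(\Lambda/\varepsilon)\rceil$. For $n\leq2L$ we use the multi-scan sampler directly. Suppose $n>2L$, and write $\Y=\Y_{n-L+1:n}$. We have $\sup_p\gamma_p(1)\leq C\Lambda$. If the constant in $L$ is large enough, Theorem~\ref{th:stab} gives
\begin{equation}\label{win}
\EE\tv{\pi_n-\Law(\X_n\mid\Y)}\leq\varepsilon/4 .
\end{equation}

Consider the \emph{window model}, which has no target at time $n-2L$ and whose scans up to time $n-L$ are switched off. It is coupled with the true model by deleting the descendants of $\X_{n-2L}$. The laws of $(\X_n,\Y)$ in the two models are therefore within $C\Lambda g^L\leq\varepsilon/8$ of each other.

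Run the multi-scan sampler of the window model on $\Y$ with accuracy $\varepsilon/4$, and return the targets at time $n$. Let $\mathsf c$ be the bound (\ref{cost}) for this accuracy and horizon $2L$. If the run exceeds $4\mathsf c/\varepsilon$ operations, stop it and return the empty configuration. In the window model this has probability at most $\varepsilon/4$, so the expected error in that model is at most $\varepsilon/2$. In either model,
\[
\EE\tv{\Law(\X_n\mid\Y)-\pi_n^\varepsilon}=\tv{\Law(\Y,\X_n)-\Law(\Y)\otimes\pi_n^\varepsilon},
\]
and each of the two joint laws on the right moves by at most $\varepsilon/8$ when we change model. The error in the true model is thus at most $3\varepsilon/4$. With (\ref{win}), this proves (\ref{unif}).

The expected cost in the true model is at most $\mathsf c+(\varepsilon/8)(4\mathsf c/\varepsilon)\leq2\mathsf c$, and
\[
\mathsf c\leq CK\Lambda^2\log^3(\Lambda/\varepsilon)\,(\Lambda/\varepsilon)^{C\sqrt Ke^{-\kappa m}}.
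\]
By (\ref{dense}), after decreasing $\kappa$ the exponent is at most $\delta=e^{-\kappa m}$, and $\Lambda^\delta\leq C$. This is the announced cost.

For (\ref{intens}), couple the $N$ outputs with conditionally independent exact samples from $\pi_n$, so that each pair differs with probability at most $\varepsilon$. The average of the exact samples estimates $\widehat\gamma_n(f)$ with mean squared error at most $\mathrm{Var}(\X_n(f))/N\leq C\Lambda/N$. With the threshold $D=\Lambda/\sqrt\varepsilon$, the mean absolute difference between a truncated output and its exact sample, tested against $f$, is at most
\[
2D\varepsilon+\EE(\X_n(1)^2)/D\leq C\Lambda\sqrt\varepsilon=C\sqrt{\Lambda/N}.
\]
Adding the two errors proves (\ref{intens}).
\end{proof}

\end{document}
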